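# A short one-sided proof of Chen's theorem on totally reflexive extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** X.-W. Chen proved that, for a totally reflexive extension of rings $S\to R$, an $R$-module is totally reflexive if and only if it is totally reflexive over $S$. We give a short, self-contained proof that uses only left modules, short exact sequences and $\operatorname{Ext}^1$. It works under weaker hypotheses. The same argument proves the version for arbitrary Gorenstein projective modules, which Chen expected but left open.

## 1. Introduction

Rings are associative and unital, and modules are left modules. No chain conditions are assumed.

For a ring $A$, let $\mathcal P_A$ be the class of finitely generated projective modules. Let $\mathcal G_A$ be the class of modules isomorphic to a module of cycles of an exact complex $T$ such that $T$ has terms in $\mathcal P_A$ and $\operatorname{Hom}_A(T,Q)$ is exact for all $Q\in\mathcal P_A$ (equivalently, for $Q=A$). These are the *totally reflexive* modules. If $\mathcal P_A$ is replaced by the class of all projective modules, one obtains the *Gorenstein projective* modules.

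Write $\operatorname{add}M$ for the class of direct summands of finite direct sums of copies of $M$. An $A$-module $M$ is a *progenerator* if $\operatorname{add}M=\operatorname{add}A$.

Fix a ring homomorphism $S\to R$. For an $S$-module $M$, put
$$HM=\operatorname{Hom}_S(R,M).$$
This is an $R$-module via $(rh)(r')=h(r'r)$.

**Chen's theorem** [2, Theorem 3.6]. *Suppose that ${}_SR$ is totally reflexive, and that $HP\cong W$ as $R$-$S$-bimodules for some invertible $S$-bimodule $P$ and some invertible $R$-bimodule $W$. Then an $R$-module is totally reflexive over $R$ if and only if it is totally reflexive over $S$.*

We prove the following.

**Theorem.** *Suppose that*

- **(H1)** *the $S$-module $R$ is totally reflexive, and*
- **(H2)** *the $R$-module $HS$ is a progenerator.*

*Then the following hold for every $R$-module $X$.*

- **(i)** *$X$ is totally reflexive over $R$ if and only if it is totally reflexive over $S$.*
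- **(ii)** *$X$ is Gorenstein projective over $R$ if and only if it is Gorenstein projective over $S$.*

Part (i) contains Chen's theorem. Indeed, by Morita theory an invertible bimodule is a progenerator as a left module. Since $H$ is additive, Chen's hypothesis gives
$$\operatorname{add}HS=\operatorname{add}HP=\operatorname{add}W=\operatorname{add}R,$$
which is (H2).

### Previous results

Chen's proof is the only one I know for his theorem in full generality. It characterizes total reflexivity by four conditions on a module and its dual, and transfers each condition separately. This takes eight auxiliary results:

- the left-right symmetry of the hypothesis [2, 2.4 and 3.4];
- comparisons of duals and of biduality maps [2, 2.2, 2.6 and 2.7];
- the four-condition characterization [2, 3.1];
- the transfer of finitely generated projective resolutions [2, 3.2 and 3.7].

It also imports closure properties from Auslander and Reiten [1, Proposition 5.1]. At the end of [2], Chen states (ii) for his extensions as an expectation, and notes that his argument does not carry over.

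Later work imposes further assumptions on the rings or on the homomorphism.

- Ren [7] and Zhao [9] proved (ii) for Frobenius extensions.
- Chen and Ren [3, Proposition 3.7] gave a short proof of an analogue of (ii) for adjoint pairs of *exact* functors. Zhao [10] recently reproved it using $n$-torsionfree objects. For restriction of scalars, exactness of the right adjoint $H$ means that ${}_SR$ is projective, so these results do not cover Chen's theorem.
- Liu and Ren [6, Theorem 1.1] treated module-finite algebras $R$ over a commutative noetherian ring $S$. Using derived categories, they showed that (i) holds for both left and right modules exactly when (H1) holds and $HS$ is projective over $R$ on both sides.

### What is new

The main contribution is the proof of (i) in Sections 2 and 3. It has one lemma, and it uses no right modules, biduality maps, higher Ext groups or separate finiteness arguments. Its only inputs are the snake lemma, the Hom–$\operatorname{Ext}^1$ exact sequence and the change-of-rings adjunction. No fact about totally reflexive modules is quoted. Part (ii), which I have not found in the literature in this generality, follows from the same proof.

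Two ingredients have antecedents. First, the statement of the lemma is known. It combines the stability theorem of Sather-Wagstaff, Sharif and White [8] (see also Huang [4]) with standard closure properties [1, 5]. We obtain all of these at once from a single horseshoe argument. Second, the form of (H2) and the sequence (5) below come from the proof of [3, Proposition 3.7]. The lemma lets us drop the exactness assumption made there, and the companion sequence (4) takes care of finite generation.

## 2. The lemma

Fix a ring $A$, and write $\mathcal P=\mathcal P_A$ and $\mathcal G=\mathcal G_A$. Let $\mathcal C$ and $\mathcal D$ be classes of $A$-modules. Say that a module $X$ is *$\mathcal D$-linked to $\mathcal C$* if there are exact sequences
$$0\to X'\to D'\to X\to 0,\qquad 0\to X\to D''\to X''\to 0 \tag{1}$$
with $D',D''\in\mathcal D$ and $X',X''\in\mathcal C$. Call $\mathcal C$ *$\mathcal D$-recurrent* if $\operatorname{Ext}^1_A(\mathcal C,\mathcal P)=0$ and every member of $\mathcal C$ is $\mathcal D$-linked to $\mathcal C$.

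In this language, the definition of $\mathcal G$ reads:
$$\mathcal G\text{ is the largest }\mathcal P\text{-recurrent class.} \tag{2}$$
Indeed, an exact complex $T$ with terms in $\mathcal P$ is a splice of short exact sequences $0\to Z^n\to T^n\to Z^{n+1}\to0$. The complex $\operatorname{Hom}_A(T,Q)$ is exact if and only if every map $Z^n\to Q$ extends to $T^n$, that is, $\operatorname{Ext}^1_A(Z^{n+1},Q)=0$, for all $n$. Thus $\mathcal G$ is $\mathcal P$-recurrent. Conversely, starting from a member of a $\mathcal P$-recurrent class and iterating (1) in both directions produces such a complex.

**Lemma.** *The class $\mathcal G$ contains every $\mathcal G$-recurrent class, and it is closed under extensions and direct summands.*

*Proof.* Let $\mathcal C$ be $\mathcal G$-recurrent, and let $\mathcal E$ be the closure of $\mathcal C\cup\mathcal G$ under extensions. Then $\operatorname{Ext}^1_A(\mathcal E,\mathcal P)=0$. We claim that every $X\in\mathcal E$ is $\mathcal P$-linked to $\mathcal E$.

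For $X\in\mathcal G$, this follows from (2). For $X\in\mathcal C$, take sequences (1) with $D',D''\in\mathcal G$ and $X',X''\in\mathcal C$. Choose $Q'\twoheadrightarrow D'$ with kernel $G'\in\mathcal G$ and $D''\hookrightarrow Q''$ with cokernel $G''\in\mathcal G$, where $Q',Q''\in\mathcal P$. The composites $p\colon Q'\twoheadrightarrow X$ and $i\colon X\hookrightarrow Q''$ give exact sequences
$$0\to G'\to\ker p\to X'\to0,\qquad 0\to X''\to\operatorname{coker}i\to G''\to0 .$$
So $\ker p$ and $\operatorname{coker}i$ lie in $\mathcal E$.

It remains to see that the claim passes to extensions. Let $0\to X_1\to X\to X_2\to0$ be exact, where $X_1,X_2\in\mathcal E$ satisfy the claim by means of maps $p_j\colon Q_j'\twoheadrightarrow X_j$ and $i_j\colon X_j\hookrightarrow Q_j''$. The map $p_2$ lifts to $X$ because $Q_2'$ is projective. The map $i_1$ extends to $X$ because $\operatorname{Ext}_A^1(X_2,Q_1'')=0$. We obtain maps
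$$Q_1'\oplus Q_2'\to X,\qquad X\to Q_1''\oplus Q_2''.$$
By the snake lemma, the first is surjective and its kernel is an extension of the two modules $\ker p_j$. Likewise, the second is injective and its cokernel is an extension of the two modules $\operatorname{coker}i_j$. This proves the claim.

By (2), $\mathcal E\subseteq\mathcal G$. Hence $\mathcal C\subseteq\mathcal G$, and the case $\mathcal C=\varnothing$ shows that $\mathcal G$ is closed under extensions. Finally, if $X\oplus Y\in\mathcal G$, the two split sequences with middle term $X\oplus Y$ show that $\{X,Y\}$ is $\mathcal G$-recurrent. So $X,Y\in\mathcal G$. ∎

## 3. Proof of part (i)

For an $R$-module $X$, we write $X\in\mathcal G_S$ if its underlying $S$-module lies in $\mathcal G_S$. We use the hypotheses only through two consequences.

- **(a)** $\mathcal P_R\subseteq\mathcal G_S$. This follows from (H1) and the Lemma.
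- **(b)** $\mathcal P_R$ consists exactly of the direct summands of the modules $HQ$ with $Q\in\mathcal P_S$. This restates (H2).

Let $\varepsilon\colon HQ\to Q$ be the $S$-linear map $h\mapsto h(1)$. Composition with $\varepsilon$ is the adjunction isomorphism $\operatorname{Hom}_R(-,HQ)\cong\operatorname{Hom}_S(-,Q)$.

### Comparing $\operatorname{Ext}^1$

Let $Q\in\mathcal P_S$, and let $0\to N\to L\to X\to0$ be an exact sequence of $R$-modules with $L$ free. The group $\operatorname{Ext}^1_S(L,Q)$ is a product of copies of $\operatorname{Ext}^1_S(R,Q)$, so it vanishes by (a). Hence $\operatorname{Ext}^1_S(X,Q)$ is the cokernel of $\operatorname{Hom}_S(L,Q)\to\operatorname{Hom}_S(N,Q)$. By adjunction, this is the cokernel of $\operatorname{Hom}_R(L,HQ)\to\operatorname{Hom}_R(N,HQ)$. Thus
$$\operatorname{Ext}^1_S(X,Q)\cong\operatorname{Ext}^1_R(X,HQ). \tag{3}$$
Together with (b), this gives:

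- **(c)** For every $R$-module $X$, we have $\operatorname{Ext}^1_S(X,\mathcal P_S)=0$ if and only if $\operatorname{Ext}^1_R(X,\mathcal P_R)=0$.

### From $R$ to $S$

The class $\mathcal G_R$ is $\mathcal P_R$-recurrent. By (a) and (c), it is therefore $\mathcal G_S$-recurrent as a class of $S$-modules. The Lemma gives $\mathcal G_R\subseteq\mathcal G_S$.

### From $S$ to $R$

Let $\mathcal C$ be the class of $R$-modules that lie in $\mathcal G_S$. By (c), $\operatorname{Ext}^1_R(\mathcal C,\mathcal P_R)=0$. By (2), it suffices to show that each $X\in\mathcal C$ is $\mathcal P_R$-linked to $\mathcal C$.

*The surjection.* Choose an $S$-linear surjection $p\colon Q\to X$ with $Q\in\mathcal P_S$ and $\ker p\in\mathcal G_S$. Put $F=R\otimes_SQ\in\mathcal P_R$, and define $\eta\colon Q\to F$ by $\eta q=1\otimes q$. Let $\pi\colon F\to X$ be the $R$-linear map with $\pi\eta=p$. It is surjective because $p$ is. Put $K=\ker\pi$. There is an exact sequence of $S$-modules
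$$0\longrightarrow\ker p\xrightarrow{\ q\mapsto(q,\,\eta q)\ }Q\oplus K\xrightarrow{\ (q,k)\mapsto \eta q-k\ }F\longrightarrow0. \tag{4}$$
Indeed, $\eta q\in K$ exactly when $pq=0$. Also, each $f\in F$ is the image of $(q,\eta q-f)$ for any $q$ with $pq=\pi f$.

Both end terms of (4) lie in $\mathcal G_S$, using (a) for $F$. By the Lemma, so does the summand $K$ of the middle term. Thus $K\in\mathcal C$.

*The injection.* Now choose an $S$-linear injection $i\colon X\to Q$ with $Q\in\mathcal P_S$ and $Q/iX\in\mathcal G_S$. By (b), $HQ\in\mathcal P_R$. Let $j\colon X\to HQ$ be the $R$-linear map with $\varepsilon j=i$. It is injective because $i$ is. Put $C=HQ/jX$. There is an exact sequence of $S$-modules
$$0\longrightarrow HQ\xrightarrow{\ h\mapsto(\varepsilon h,\,\bar h)\ }Q\oplus C\xrightarrow{\ (q,\bar h)\mapsto\overline{q-\varepsilon h}\ }Q/iX\longrightarrow0. \tag{5}$$
Indeed, $\varepsilon$ maps $jX$ isomorphically onto $iX$, so the first map is injective and the second is well defined. The second map is clearly surjective, and the composite is zero. If $q-\varepsilon h=ix$, then $(q,\bar h)$ is the image of $h+jx$.

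Again both end terms lie in $\mathcal G_S$, so the Lemma gives $C\in\mathcal C$.

The exact sequences of $R$-modules
$$0\to K\to F\to X\to0,\qquad 0\to X\to HQ\to C\to0$$
show that $X$ is $\mathcal P_R$-linked to $\mathcal C$. This proves (i), and with it Chen's theorem. ∎

## 4. Complements

Nothing in this section is needed for Chen's theorem.

### Proof of part (ii)

For this proof only, let $\mathcal P_A$ be the class of all projective modules, so that $\mathcal G_A$ is the class of Gorenstein projective modules. Sections 2 and 3 apply word for word once (a) and (b) are checked.

For (a), let $T$ be a complex exhibiting ${}_SR$ as totally reflexive. Its terms are finitely generated, so for all sets $I$ and $J$ the complex
$$\operatorname{Hom}_S\bigl(T^{(J)},S^{(I)}\bigr)\cong\bigl(\operatorname{Hom}_S(T,S)^{(I)}\bigr)^J$$
is exact. Passing to direct summands of $S^{(I)}$, we see that $T^{(J)}$ exhibits $R^{(J)}$ as a member of $\mathcal G_S$. By the Lemma, every projective $R$-module lies in $\mathcal G_S$.

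For (b), note that ${}_SR$ is finitely generated, so $H(S^{(I)})\cong(HS)^{(I)}$. By (H2), the direct summands of these modules are exactly the projective $R$-modules. ∎

### The hypotheses are strictly weaker than Chen's

Let $k$ be a field, let $R=M_2(k)$, and let $S\subset R$ be the subring of upper triangular matrices. Then ${}_SR\cong(Se_{22})^2$ is projective, and $\dim_kHS=2\dim_ke_{22}S=2$. So $HS$ is the simple $R$-module, and (H1) and (H2) hold.

Invertible bimodules $P$ and $W$ are progenerators with endomorphism rings $S^{\rm op}$ and $R^{\rm op}$, respectively. For these two rings, this forces ${}_SP\cong S$ and ${}_RW\cong R$. Then $HP$ is simple and $W$ is not, so Chen's hypothesis fails.

### For algebras, the hypotheses are necessary

The following is a one-sided, non-noetherian counterpart of the necessity statement in [6, Theorem 1.1].

**Proposition.** *Let $R$ be an algebra over a commutative ring $S$. If (i) holds for all $R$-modules, then (H1) and (H2) hold.*

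*Proof.* Since $R\in\mathcal G_R$, we get (H1), and hence (a) and (3). Dualizing a complex that exhibits ${}_SR$ as totally reflexive shows that $HS\in\mathcal G_S$. So $HS\in\mathcal G_R$ by (i).

Choose an exact sequence $0\to HS\to F\to Y\to0$ with $F\in\mathcal P_R$ and $Y\in\mathcal G_R$. By (3) and (i), $\operatorname{Ext}^1_R(Y,HS)\cong\operatorname{Ext}^1_S(Y,S)=0$. So the sequence splits, and $HS\in\mathcal P_R$. It follows that $HQ\in\mathcal P_R$ for all $Q\in\mathcal P_S$.

The construction of (5) with $X=R$ now gives an exact sequence $0\to R\to HQ\to C\to0$ with $C\in\mathcal G_S$. By (i), $C\in\mathcal G_R$, so this sequence also splits. Thus $R\in\operatorname{add}HS$, which proves (H2). ∎
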